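\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{palatino}
\usepackage{enumerate}

\newcommand{\dic}{\vec{\chi}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}

\title{Large dichromatic number forces every oriented path,\\ up to short chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that digraphs with bounded clique number and large dichromatic number contain every oriented path $P$, in such a way that vertices far apart on $P$ are non-adjacent. The distance needed depends only on the longest directed subpath of $P$, and not on the length of $P$. This is a directed version of Gy\'arf\'as' theorem on induced paths. It yields the conjecture of Aboulker, Charbit and Naserasr for antidirected paths of every length in digraphs with no transitive cycle of length $3$ or $4$. The proof also settles the last open orientation of the five-vertex path in triangle-free digraphs.
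\end{abstract}

\section{Introduction}

All digraphs in this paper are orientations of finite simple graphs. Adjacency, neighbourhoods, distances and the clique number $\omega$ refer to the underlying graph.

A class of graphs is \emph{$\chi$-bounded} if the chromatic number of its members is at most a function of their clique number. One of the first theorems of the area, due to Gy\'arf\'as~\cite{G87}, is that excluding an induced path gives a $\chi$-bounded class. Gy\'arf\'as~\cite{G75} and Sumner~\cite{S81} conjectured the same for every tree, and a proof was recently announced by Hodor, Illingworth, Micek and Steiner~\cite{HIMS}.

Much less is known for digraphs. The \emph{dichromatic number} $\dic(D)$, defined by Neumann-Lara~\cite{N82}, is the least number of acyclic sets needed to partition $V(D)$. The basic problem is to find the induced subdigraphs that must occur when $\dic(D)$ is huge and $\omega(D)$ is bounded. Long directed cycles need not occur: Aboulker, Bousquet and de Verclos~\cite{ABV22} built such digraphs in which all induced directed cycles are triangles, and Carbonero, Hompe, Moore and Spirkl~\cite{CHMS22} did the same for every other length. The paper~\cite{ABV22} ends with the conjecture of Aboulker, Charbit and Naserasr~\cite{ACN21} that every oriented tree must occur. Chen and Lin~\cite{CL26} have now refuted it with a tree on $11$ vertices, which leaves the question of what is true in its place.

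The positive results that we know of for general digraphs concern trees of diameter at most $3$. They cover oriented stars, by Chudnovsky, Scott and Seymour~\cite{CSS19}, and oriented paths on four vertices, by~\cite{CSS19} and by Cook, Masa\v{r}\'ik, Pilipczuk, Reinald and Souza~\cite{CMPRS23}. For triangle-free digraphs, Aboulker, Aubian, Charbit and Thomass\'e~\cite{AACT24} handled the directed path on six vertices, and Mahmoud, Prazyan and Ratul~\cite{MPR26} handled most oriented trees on five vertices. Long directed paths occur when short directed cycles are forbidden~\cite{CHMS22}.

Our main result applies to all oriented paths and all clique numbers. A \emph{block} of an oriented path $P=p_0\dots p_n$ is a maximal directed subpath, and $P$ is \emph{antidirected} if each block is a single arc. A \emph{copy} of $P$ in $D$ is a path $v_0\dots v_n$ of $D$, not necessarily induced, that is oriented like $P$. A \emph{chord} of this copy is an arc of $D$ between $v_i$ and $v_j$ with $j-i\ge2$, and its \emph{span} is $j-i$.

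\begin{theorem}\label{thm:main}
Let $P$ be an oriented path with $n\ge 1$ arcs, each of whose blocks has at most $b$ arcs. Every digraph $D$ with $\dic(D)>(9n)^{(2n+2)(\omega(D)-1)}$ contains a copy of $P$ in which every chord has span at most $b^2+b+1$.
\end{theorem}

Thus arbitrarily long antidirected paths occur with chords of span at most $3$, and almost every oriented path with $n$ arcs occurs with chords of span $O(\log^2 n)$. In an undirected graph, a long path with only short chords contains a long induced path, so the undirected counterpart of Theorem~\ref{thm:main} is Gy\'arf\'as' theorem.

In a digraph, following a chord may spoil the orientation. For antidirected paths this can happen in only two ways. The \emph{transitive cycle} of length $k$ consists of a directed path on $k$ vertices and an arc from its first vertex to its last. For $k=3$ it is the transitive tournament $TT_3$.

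\begin{theorem}\label{thm:anti}
Let $D$ be a digraph with no transitive cycle of length $3$ or $4$, and let $t\ge1$. If $\dic(D)>(27t)^{12t+4}$, then every antidirected path with $t$ arcs is an induced subdigraph of $D$.
\end{theorem}

For short paths we can allow transitive cycles of length $4$.

\begin{theorem}\label{thm:six}
Every digraph with no $TT_3$ and no induced antidirected path on six vertices has dichromatic number less than $10^{10}$.
\end{theorem}

The antidirected orientation is the one orientation of the five-vertex path, up to reversal, that was left open for triangle-free digraphs in~\cite{MPR26}. It is treated there under the extra assumption that the transitive cycle of length $4$ and a certain oriented $5$-cycle are absent. Theorem~\ref{thm:six} removes this assumption.

These theorems all fail for the chromatic number. Consider the shift digraph, whose vertices are the pairs $(i,j)$ with $1\le i<j\le N$ and whose arcs go from $(i,j)$ to $(j,k)$. Its underlying graph has chromatic number at least $\log_2N$, and it has no transitive cycle. Yet in each of its antidirected paths, every source is adjacent to every sink.

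Theorem~\ref{thm:main} does not determine which oriented paths must occur as induced subdigraphs, and we have not been able to remove the remaining chords in general. We come back to this in Section~\ref{sec:further}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For a set $X$ of vertices we write $\dic(X)$ for $\dic(D[X])$. Note that $\dic(X\cup Y)\le\dic(X)+\dic(Y)$. Two vertices \emph{touch} if they are equal or adjacent. A \emph{grading} of a set $C$ of vertices is a map $g:C\to\mathbb N$. Its \emph{classes} are the sets $g^{-1}(s)$, and its \emph{width} is the largest dichromatic number of a class. We say that $u$ is \emph{later} than $v$ if $g(u)>g(v)$.

We start from a way of growing induced paths in undirected graphs, based on the gradings of Scott and Seymour (see for instance~\cite{SS17}). Suppose that each vertex $v$ of a graded set is the end of a path, its \emph{tail}, and that later vertices touch no vertex of this tail other than $v$. Give each vertex a longer tail through its earliest neighbour, and grade the vertices again according to these neighbours. Few vertices are lost, and the step can be repeated.

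In a digraph, we have no control over the direction of the arc between $v$ and its earliest neighbour $x$. So we prepare $x$ for both directions. For one direction we use the tail of $x$. For the other, we use the tail of another vertex $y$, followed by a directed path from $y$ to $x$ that finishes the current block. Now $y$ must be prepared as well, and to end this regress we close it up along a directed cycle. Strongly connected starting sets play a related role in~\cite{AACT24,CMPRS23}. The following standard facts provide the cycles.

\begin{remark}\label{rem:basic}
Let $X$ be a set of vertices of a digraph $D$, and let $r\ge1$.
\begin{enumerate}[(a)]
\item If $D[X]$ has no directed cycle of length greater than $r$, then $\dic(X)\le r$.
\item If $X$ has a grading of width at most $w$, and the arcs between different classes all go from earlier to later, or all go from later to earlier, then $\dic(X)\le w$.
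\end{enumerate}
\end{remark}

\begin{proof}
(a) A minimal subdigraph with dichromatic number greater than $r$ has minimum out-degree at least $r$. All out-neighbours of the last vertex of a longest directed path in it lie on that path, and the first of them closes a directed cycle of length greater than $r$.

(b) Each directed cycle of $D[X]$ lies in one class, so the same $w$ colours can be used on all classes.
\end{proof}

In Remark~\ref{rem:span} and Lemmas~\ref{lem:cover} and~\ref{lem:extend}, the following are fixed: integers $n\ge b\ge1$ and $\tau\ge1$, a digraph $D$ such that $\dic(N(v))\le\tau$ for every vertex $v$, and a one-way infinite oriented path $P=p_0p_1p_2\dots$ whose blocks have at most $b$ arcs.

A \emph{tail system} consists of:
\begin{itemize}
\item a set $C\subseteq V(D)$ with a grading $g$;
\item integers $0=\ell_0<\ell_1<\dots<\ell_m$, where $m\ge 0$ and $\ell_k-\ell_{k-1}\le b+1$ for $1\le k\le m$;
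\item for each $v\in C$, a copy $T_v=v_0\dots v_{\ell_m}$ of $p_0\dots p_{\ell_m}$ in $D$ with $v_{\ell_m}=v$, called the \emph{tail} of $v$.
\end{itemize}
Tails need not be disjoint, and need not lie in $C$. We put $\ell_k=0$ for $k<0$, and we require two properties.
\begin{enumerate}[(T1)]
\item Let $v\in C$, and let $v_i,v_j$ be adjacent with $i<j$. Write $j=\ell_k-d$, where $\ell_{k-1}<j\le\ell_k$. Then $i\ge\ell_{k-1-d}$.
\item Let $u,v\in C$ with $g(u)>g(v)$, and let $d\ge0$. If $z\in C$ is at distance at most $d$ from $u$ in $D[C]$, then $z$ touches no vertex $v_i$ with $i<\ell_{m-d}$.
\end{enumerate}
The \emph{length} of the system is $\ell_m$; the numbers $\ell_k$ are its lengths at earlier steps. The system is \emph{$M$-rich} if $\dic(C)\ge 2n(w+M)$, where $w$ is the width of $g$. Restricting a tail system to a subset of $C$ gives a tail system, since distances can only increase.

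\begin{remark}\label{rem:span}
In a tail system, every chord of a tail has span at most $b^2+b+1$.
\end{remark}

\begin{proof}
With the notation of (T1), we have $d\le\ell_k-\ell_{k-1}-1\le b$. Hence
\[
j-i\le \ell_k-d-\ell_{k-1-d}\le(d+1)(b+1)-d=(d+1)b+1\le b^2+b+1.\qedhere
\]
\end{proof}

It remains to show that a rich tail system can be made longer (Lemma~\ref{lem:extend}). The new grading may have a class of large dichromatic number. In that case we keep only this class, and grade it afresh using Lemma~\ref{lem:cover}.

A set $U$ of vertices is \emph{$r$-rooted} if each of its vertices can be reached, by a directed path of $D[U]$, from a directed cycle of $D[U]$ of length greater than $r$. Each $x\in U$ is then the last vertex of a directed path of $D[U]$ with exactly $r$ arcs. Indeed, take a shortest directed path from such a cycle to $x$, extend it backwards around the cycle, and keep the last $r$ arcs.

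\begin{lemma}\label{lem:cover}
Let $r\ge1$, let $U$ be $r$-rooted, and let $X\subseteq V(D)\setminus U$ be a set of vertices that each have a neighbour in $U$. Then $X$ can be partitioned into two sets, each with a grading $h$ of width at most $r\tau$, such that the following hold:
\begin{itemize}
\item for each $v\in X$ there is a directed path $R_v$ of $D[U]$ with $r$ arcs whose last vertex is adjacent to $v$;
\item if $u$ and $v$ lie in the same part and $h(u)>h(v)$, then $u$ has no neighbour in $R_v$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a maximal family $Z_1,\dots,Z_a$ of vertex-disjoint directed cycles of $D[U]$ of length greater than $r$, and let $Z$ be the union of their vertex sets. Every directed cycle of $D[U]$ of length greater than $r$ meets $Z$. So every vertex of $U$ can be reached from $Z$ by a directed path of $D[U]$.

Order $U$ as follows. List the cycles one after another, each in its cyclic order from an arbitrary vertex. Then list the vertices of $U\setminus Z$ by increasing length of a shortest directed path from $Z$ in $D[U]$. Call the first $r$ vertices of each $Z_i$ \emph{initial}. An initial vertex of $Z_i$ is the last vertex of a directed path with $r$ arcs contained in $Z_i$. A vertex $x$ that is not initial is the last vertex of a directed path with $r$ arcs whose other vertices all precede $x$. This is clear if $x\in Z$. Otherwise, extend a shortest directed path from $Z$ to $x$ backwards around the cycle on which it starts, and keep the last $r$ arcs.

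For $v\in X$, let $x_v$ be its first neighbour in $U$, and let $R_v$ be the path ending at $x_v$ just described.

The first part consists of the vertices $v$ for which $x_v$ is not initial. Let $h(v)$ be the position of $x_v$ in the order. Each class lies in the neighbourhood of one vertex, so the width is at most $\tau$. If $h(u)>h(v)$, then all vertices of $R_v$ precede $x_u$, so none is adjacent to $u$.

The second part consists of the vertices $v$ for which $x_v$ is initial. Let $h(v)$ be the index of the cycle containing $x_v$. Each class lies in the union of $r$ neighbourhoods, so the width is at most $r\tau$. If $h(u)>h(v)$, then all vertices of $Z_{h(v)}$ precede $x_u$, so again $u$ has no neighbour in $R_v$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $M\ge n\tau$. If there is a $69n^2M$-rich tail system with lengths $\ell_0,\dots,\ell_m$, where $\ell_m<n$, then there is an $M$-rich tail system with lengths $\ell_0,\dots,\ell_m,\ell_{m+1}$ for some $\ell_{m+1}$.
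\end{lemma}

\begin{proof}
Let $C$, $g$ and $(T_v)_{v\in C}$ form the given system. Let $w$ be the width of $g$, and put $\ell=\ell_m$. Let $r\le b$ be the number of arcs of the longest subpath of $p_\ell p_{\ell+1}\dots$ that begins at $p_\ell$ and lies in one block. Reversing all arcs of $D$ and $P$ if necessary, we may assume that $P$ continues as
\[
p_\ell\to p_{\ell+1}\to\dots\to p_{\ell+r}\leftarrow p_{\ell+r+1}.
\]

\medskip\noindent\emph{Separating $C$ from the tails.}
Form an auxiliary graph on $C$ by joining each $v$ to the other vertices of $T_v$ that lie in $C$. Every set of $k$ vertices spans at most $\ell k$ edges, so this graph has a proper colouring with $2\ell+1\le2n$ colours. Replace $C$ by a colour class of largest dichromatic number in $D$. From now on,
\begin{equation}\label{eq:clean}
\dic(C)\ge w+69n^2M\qquad\text{and}\qquad V(T_v)\cap C=\{v\}\ \text{ for all } v\in C.
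\end{equation}

\medskip\noindent\emph{A second grading.}
For $s\in\mathbb N$, let $U_s$ be the union of all $r$-rooted subsets of $\{v\in C: g(v)\le s\}$. This set is itself $r$-rooted. Let
\[
W=\{v\in C: v\notin U_{g(v)}\}.
\]
On a directed cycle of $D[C]$ of length greater than $r$, a vertex $v$ that maximises $g$ belongs to $U_{g(v)}$. So $D[W]$ has no such cycle, and $\dic(W)\le r$ by Remark~\ref{rem:basic}(a).

Let $C'$ be the set of vertices $v\in C\setminus W$ that have a neighbour in $U_s$ for some $s<g(v)$, and let $g'(v)$ be the least such $s$. If $u,v\in C\setminus W$ are adjacent and $g(u)<g(v)$, then $u\in U_{g(u)}$, so $v\in C'$ and $g'(v)\le g(u)$. This has two consequences. First,
\begin{equation}\label{eq:nbr}
g(z)\ge g'(v)\qquad\text{whenever $v,z\in C'$ touch}
\end{equation}
(if $g(z)\ge g(v)$, this follows from $g(v)>g'(v)$). Second, no arc of $D[C\setminus(W\cup C')]$ joins different classes of $g$, so this digraph has dichromatic number at most $w$. As $r\le n\le M$, we get
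\[
\dic(C')\ge\dic(C)-w-r\ge68n^2M .
\]

\medskip\noindent\emph{Choosing the new set.}
We now find a set $X\subseteq C'$ with a grading $h$, and for each $v\in X$ a directed path $R_v$ with $r$ arcs in $D[U_{g'(v)}]$ whose last vertex $x_v$ is adjacent to $v$, such that:
\begin{enumerate}[(i)]
\item $\dic(X)\ge4n(w'+M)$, where $w'$ is the width of $h$;
\item if $u,v\in X$ and $h(u)>h(v)$, then $u$ has no neighbour in $R_v$;
\item if $u,v\in X$ and $h(u)>h(v)$, then $g(z)>g'(v)$ for every $z\in X$ that touches $u$.
\end{enumerate}

Suppose first that the grading $g'$ of $C'$ has width at most $16nM$. Take $X=C'$ and $h=g'$, and choose each $R_v$ arbitrarily; such a path exists because $U_{g'(v)}$ is $r$-rooted. Then (i) holds since $68n^2M\ge4n(16nM+M)$. Property (ii) follows from the minimality of $g'(u)$, and (iii) follows from~\eqref{eq:nbr}.

Otherwise, some class $Y=\{v\in C':g'(v)=s\}$ satisfies $\dic(Y)>16nM$. Every $v\in Y$ has $g(v)>s$, so $Y$ is disjoint from $U_s$. Apply Lemma~\ref{lem:cover} to $U_s$ and $Y$. Let $X$ be a part with $\dic(X)\ge 8nM$, with the grading $h$ and the paths $R_v$ given by that lemma. Then (i) holds since $w'\le r\tau\le M$. Property (ii) is given by the lemma, and (iii) holds because $g(z)>s$ for all $z\in X$.

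In both cases, split $X$ in two according to the direction of the arc between $v$ and $x_v$, and let $X^*$ be a part of larger dichromatic number. By (i), we have $\dic(X^*)\ge2n(w'+M)$.

\medskip\noindent\emph{The new tails.}
If $x_v\to v$ for all $v\in X^*$, put $q=0$ and let $Q_v$ be the one-vertex path $x_v$. If $v\to x_v$ for all $v\in X^*$, put $q=r$ and $Q_v=R_v$. Put $\ell_{m+1}=\ell+q+1$, which is at most $\ell+b+1$.

Fix $v\in X^*$, and let $y$ be the first vertex of $Q_v$. Define $T^*_v=v^*_0\dots v^*_{\ell_{m+1}}$ by following $T_y$, then $Q_v$, and then the arc between $x_v$ and $v$. In both cases this walk is oriented like $p_0\dots p_{\ell_{m+1}}$. Since $Q_v$ lies in $U_{g'(v)}$,
\begin{equation}\label{eq:Q}
g(x)\le g'(v)<g(v)\qquad\text{for every vertex $x$ of $Q_v$.}
\end{equation}
In particular $v\notin V(Q_v)$. By~\eqref{eq:clean}, the only vertex of $T_y$ in $V(Q_v)\cup\{v\}$ is $y$. So $T^*_v$ is a path. We check (T1) and (T2) for the set $X^*$, the grading $h$ and the tail $T_v^*$.

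For $j\le\ell$, property (T1) is inherited from $T_y$. Let $j=\ell_{m+1}-d>\ell$. The vertex $v^*_j$ is at distance at most $d$ from $v$ in $D[C]$, and $g(v)>g(y)$ by~\eqref{eq:Q}. By (T2) for the old system, $v^*_j$ has no neighbour $v^*_i$ with $i<\ell_{m-d}$. This is (T1) with $k=m+1$.

For (T2), let $u\in X^*$ with $h(u)>h(v)$, and let $z$ be at distance at most $d$ from $u$ in $D[X^*]$. We must show that $z$ touches no $v_i^*$ with $i<\ell_{m+1-d}$.

Suppose that $d=0$, so that $z=u$. By (iii), we have $g(u)>g'(v)\ge g(y)$. By (T2) for the old system, $u$ touches no $v^*_i$ with $i<\ell$. The vertices $v^*_i$ with $\ell\le i<\ell_{m+1}$ are those of $Q_v$. The vertex $u$ is not one of them by~\eqref{eq:Q}, and is not adjacent to any of them by (ii).

Suppose that $d\ge1$. There is a vertex $u'\in X^*$ that touches $u$ and is at distance at most $d-1$ from $z$ in $D[X^*]$, and hence in $D[C]$. By (iii), we have $g(u')>g'(v)\ge g(y)$. Property (T2) for the old system, applied to $u'$ and $y$, shows that $z$ touches no $v^*_i$ with $i<\ell_{m-(d-1)}$, as required.

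So we have a tail system on $X^*$, and it is $M$-rich.
\end{proof}

The \emph{trivial system} has $C=V(D)$, an injective grading, $m=0$ and one-vertex tails. Its width is $1$, and (T1) and (T2) hold vacuously.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $b\le n$. Put $c=(9n)^{2n+2}$, and let $D$ be a non-empty digraph with no copy of $P$ as in the statement. We show by induction on $\omega(D)$ that $\dic(D)\le c^{\omega(D)-1}$. This is clear if $\omega(D)=1$. Otherwise, by induction, every neighbourhood has dichromatic number at most $\tau=c^{\omega(D)-2}$. Extend $P$ to an infinite path by appending blocks of one arc.

Suppose that $\dic(D)>c\tau$, and put $M_0=(69n^2)^n\,n\tau$. Since
\[
2n(1+M_0)\le4n^2(69n^2)^n\tau\le(81n^2)^{n+1}\tau=c\tau,
\]
the trivial system is $M_0$-rich. Each application of Lemma~\ref{lem:extend} increases the length and divides the richness by $69n^2$. After at most $n$ applications we reach a non-empty tail system of length at least $n$. By Remark~\ref{rem:span}, the first $n+1$ vertices of any tail form a copy of $P$ whose chords have span at most $b^2+b+1$, a contradiction.
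\end{proof}

\section{Proofs of Theorems~\ref{thm:anti} and~\ref{thm:six}}

In an antidirected path, a chord of span $2$ creates a $TT_3$, whichever way it is directed. Both proofs use this fact.

\begin{proof}[Proof of Theorem~\ref{thm:anti}]
Let $A$ be an antidirected path with $t$ arcs, and extend it at its last vertex to an antidirected path $P$ with $n=3t$ arcs. Every tournament on four vertices contains $TT_3$, so $\omega(D)\le3$. By Theorem~\ref{thm:main} with $b=1$, there is a copy $v_0\dots v_n$ of $P$ whose chords have span at most $3$.

No chord has span $2$. A chord of span $3$ joins a source of the path to a sink of the path, so it joins the ends of a subpath $x\to y\leftarrow z\to u$. If it were directed from $u$ to $x$, then the path $z\to u\to x\to y$ and the arc $z\to y$ would form a transitive cycle of length $4$. Hence every arc of $H=D[\{v_0,\dots,v_n\}]$ goes from a source of the path to a sink of the path, and every path of $H$ is antidirected. A shortest path between $v_0$ and $v_n$ in $H$ is induced, and it has at least $n/3=t$ arcs. Its first $t+1$ vertices form an induced copy of $A$.
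\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let $D$ have no $TT_3$, and suppose that $\dic(D)\ge10^{10}$. In-neighbourhoods and out-neighbourhoods are independent sets. We can therefore use Section~\ref{sec:proof} with $\tau=2$, $b=1$, $n=3$ and an infinite antidirected path $P$. Here $69n^2=621$ and $n\tau=6$. Since $6(1+6\cdot621^3)<10^{10}$, Lemma~\ref{lem:extend} can be applied up to three times, starting from the trivial system, as long as the length is less than $3$.

The first application gives $\ell_1\in\{1,2\}$. If $\ell_1=2$, delete the first vertex of $P$ and of every tail. This gives an equally rich tail system with lengths $0,1$. So we may assume that $\ell_1=1$. After at most two more applications we have a $6$-rich system, on a set $C$ with a grading $g$ of width $w$, whose sequence of lengths is one of
\[
(0,1,3),\qquad(0,1,2,3),\qquad(0,1,2,4).
\]
In each case (T1) shows that a chord of a tail must have span $2$. So all tails are induced paths.

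Let $\ell\ge3$ be their length. The antidirected path on six vertices is isomorphic to its reverse, so we may reverse all arcs if necessary and assume that $P$ continues as $p_\ell\to p_{\ell+1}\leftarrow p_{\ell+2}$. By Remark~\ref{rem:basic}(b), the vertices of $C$ with no earlier in-neighbour form a set of dichromatic number at most $w$, and so do the vertices with no later in-neighbour. Since $\dic(C)>2w$, some $z\in C$ has in-neighbours $v,u\in C$ with $g(v)<g(z)<g(u)$. By (T2) with $d=0$, neither $z$ nor $u$ touches a vertex of $T_v$ other than $v$. Moreover, $u$ and $v$ are non-adjacent, as $D$ has no $TT_3$. Hence $T_v$ followed by $z$ and $u$ is an induced antidirected path on $\ell+3\ge6$ vertices.
\end{proof}

\section{Further works}\label{sec:further}

By (T1), a chord of span $3$ in an antidirected tail arises only when two consecutive steps each add two vertices. This, together with the chords of span $2$, is what keeps our proof from giving the following case of the conjecture of~\cite{ACN21}.

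\begin{conjecture}
For every antidirected path $A$, the dichromatic number of digraphs with no induced copy of $A$ is bounded by a function of their clique number.
\end{conjecture}

We do not know the best possible bound on the spans in Theorem~\ref{thm:main}, nor whether it has to depend on $b$ at all.

Finally, short chords may also give a correct form of the directed Gy\'arf\'as--Sumner conjecture for trees. Is there a function $L$ with the following property? If an oriented tree $T$ has no directed path with more than $b$ arcs, then every digraph with bounded clique number and large enough dichromatic number contains $T$ as a subdigraph, with no arc between vertices at distance more than $L(b)$ in $T$. A single counterexample, such as the tree of~\cite{CL26}, does not rule this out, and Theorem~\ref{thm:main} answers the question for paths.

\end{document}
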